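# A direct proof of the Okayasu–Ozawa–Tomatsu theorem on the Haagerup property of quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okayasu, Ozawa and Tomatsu proved that if a locally compact quantum group $G$ has the Haagerup property, then its von Neumann algebra $LG$ has the Haagerup approximation property, and that the converse holds if $G$ is strongly inner amenable. We prove both statements directly from the definitions. The approximating maps are $x\mapsto b\,\Theta(bxb)\,b$, where $\Theta$ is a completely positive multiplier and $b$ is a smoothed approximate unit. The converse follows from one formula in the Stinespring dilation. No crossed products, relative tensor products or reduction to finite algebras are needed.

## 1. Introduction

Let $M$ be a von Neumann algebra and $\psi$ a faithful normal semifinite (fns) weight on it, with GNS map $\Lambda_\psi$ defined on $\mathfrak n_\psi=\{x:\psi(x^*x)<\infty\}$. If $\Phi:M\to M$ is normal and completely positive (c.p.) with $\psi\circ\Phi\le\psi$, the Kadison–Schwarz inequality gives a bounded operator
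$$T\Lambda_\psi(x)=\Lambda_\psi(\Phi(x)),\qquad x\in\mathfrak n_\psi .$$
We say that $T$ *implements* $\Phi$.

The algebra $M$ has the *Haagerup approximation property* (HAP) if, for some $\psi$, there is a net of such maps $\Phi_k$ whose implementing operators $T_k$ are compact, uniformly bounded, and converge strongly to $1$. This is the definition of Caspers and Skalski [CS, Definition 3.1], written for nets. Uniform boundedness is automatic for their sequences, and the final remark shows that it can be omitted. The definition is known to be independent of $\psi$ and equivalent to that of Okayasu and Tomatsu [OT1, OT2]. Our proof uses neither fact.

The quantum group terminology is recalled in Section 2.

**Theorem.** *Let $G$ be any locally compact quantum group.*

**(a)** *If $G$ has the Haagerup property, then $LG$ has the HAP. One can take $\psi$ to be the dual Haar weight, and all $\Phi_k$ and $T_k$ to be contractions.*

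**(b)** *If $G$ is strongly inner amenable and $LG$ has the HAP with respect to some fns weight, then $G$ has the Haagerup property.*

### Previous work

Choda [Ch] proved the equivalence for discrete groups. Daws, Fima, Skalski and White [DFSW] proved (a) for discrete quantum groups, and the converse for unimodular ones. The general theorem is due to Okayasu, Ozawa and Tomatsu [OOT, Theorem 15], and theirs is the only proof we know of.

That proof rests on a characterization of the HAP by "strictly mixing" bimodules. To obtain it, they use modular crossed products and measurable operators to show that two-sided bounded vectors are dense in every bimodule. They deduce that strict mixing passes to relative tensor products. Amenable equivalence and the permanence properties of the HAP then reduce the problem to a finite corner of the continuous core, where a theorem of Bannon and Fang [BF] applies. Finally, they transfer mixing and weak containment between bimodules and representations.

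### What is new

Our contribution is a proof that bypasses this characterization and all the machinery used to establish it. For (a), we write down the approximating maps and check the definition. For (b), we work with a single c.p. map and an arbitrary weight. The only bounded vectors needed are the usual right bounded vectors of a GNS space.

We share some ingredients with earlier work, and prove all of them here.

- Lemma 1 is the Kac system identity of Baaj and Skandalis [BS]; see also [BSV].
- Lemma 2 is a form of [BSV, Lemma 5.5], which [OOT] quotes. The idea of obtaining compact operators from that identity comes from [BSV].
- Lemma 3 collects known properties of c.p. multipliers [Da, SV].
- The representation in Section 5 and formula (6) adapt the computation in [OOT, Proposition 14].

## 2. Notation and standard facts

We use the Kustermans–Vaes conventions, as in [OOT]. On $H=L^2(G)$ we have the algebras
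$$A=C_0(G)\subset N=L^\infty(G),\qquad B=\mathrm C^*_\lambda(G)\subset M=LG .$$
Let $W$ be the multiplicative unitary and $\Sigma$ the flip on $H\otimes H$. Let $\hat\varphi$ be the dual left Haar weight on $M$, with GNS map $\hat\Lambda$ and modular group $\sigma$. Let $J$ and $\hat J$ be the modular conjugations of the left Haar weights of $N$ and $M$, and put $K=\hat JJ$. We write $\mathbb K$ for the compact operators.

For a vector $\xi$ in a Hilbert space $\mathcal H$, define $\iota_\xi:H\to H\otimes\mathcal H$ by $\iota_\xi\zeta=\zeta\otimes\xi$. For an operator $Z$ on $H\otimes\mathcal H$, put
$$Z[\xi,\eta]=\iota_\eta^*Z\iota_\xi=(\mathrm{id}\otimes\omega_{\xi,\eta})(Z),\qquad Z[\xi]=Z[\xi,\xi].$$

We use the following basic facts. For (F1)–(F3), see [KV1] and [KV2, §§1–3]. Fact (F4) is textbook modular theory [Ta].

**(F1)** The algebras $A$ and $B$ are the norm closures of the sets of slices $(\mathrm{id}\otimes\omega)(W)$ and $(\omega\otimes\mathrm{id})(W)$, with $\omega$ normal. They are weak\* dense in $N$ and $M$. The unitary $W\in N\bar\otimes M$ is a multiplier of $A\otimes B$, hence of $\mathbb K(H)\otimes B$. For $f\in N$ and $x\in M$,
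$$\Delta(f)=W^*(1\otimes f)W,\qquad \hat\Delta(x)=\Sigma W(x\otimes1)W^*\Sigma,\qquad(\Delta\otimes\mathrm{id})(W)=W_{13}W_{23}.$$
Also $N\cap M=\mathbb C1$.

**(F2)** We have $\hat JN\hat J=N$, $JBJ=B$ and $(\hat J\otimes J)W(\hat J\otimes J)=W^*$. The unitary $K^*$ is a scalar multiple of $K$. The unitary antipodes reverse the comultiplications:
$$\Delta(\hat Jf\hat J)=(\hat J\otimes\hat J)\Sigma\Delta(f)\Sigma(\hat J\otimes\hat J),\qquad
\hat\Delta(JxJ)=(J\otimes J)\Sigma\hat\Delta(x)\Sigma(J\otimes J).$$

**(F3)** For $\omega\in M_*$ put $L_\omega=(\omega\otimes\mathrm{id})\hat\Delta$ and $a_\omega=(\mathrm{id}\otimes\omega)(W)$. Then
$$\hat\Lambda(L_\omega(x))=a_\omega\hat\Lambda(x),\qquad x\in\mathfrak n_{\hat\varphi}.$$
If $\omega$ is a state, then $\hat\varphi\circ L_\omega=\hat\varphi$ on all of $M_+$. The group $\sigma$ restricts to a pointwise norm continuous automorphism group of $B$.

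**(F4)** If $b\in M$ is entire for $\sigma$ and $x\in\mathfrak n_{\hat\varphi}$, then $xb\in\mathfrak n_{\hat\varphi}$ and
$$\hat\Lambda(xb)=\hat J\sigma_{i/2}(b)^*\hat J\,\hat\Lambda(x).$$
Since $M$ acts standardly on $H$, the GNS representation of any fns weight $\psi$ can be taken to be the identity representation on $H$. There is then a dense subspace $D_\psi\subset H$ of *right bounded* vectors: each $\xi\in D_\psi$ has an operator $r_\xi\in M'$ with $a\xi=r_\xi\Lambda_\psi(a)$ for all $a\in\mathfrak n_\psi$.

A *unitary representation* of $G$ on $\mathcal H$ is a unitary multiplier $U$ of $A\otimes\mathbb K(\mathcal H)$ with $(\Delta\otimes\mathrm{id})(U)=U_{13}U_{23}$. It is *mixing* if $U[\xi,\eta]\in A$ for all $\xi,\eta$. It suffices to check this on total sets of vectors, so a direct sum of mixing representations is mixing.

The representation $U$ weakly contains the trivial one, written $1\preceq U$, exactly when $U[\eta_k]\to1$ weak\* for some net of unit vectors $\eta_k$. This is the usual criterion for weak containment of a character [Di, §3.4], applied to the universal group C\*-algebra.

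The quantum group $G$ has the *Haagerup property* if $1\preceq U$ for some mixing $U$. It is *strongly inner amenable* if $1\preceq V_{\mathrm c}$, where
$$V_{\mathrm c}=\widetilde WW,\qquad \widetilde W=(1\otimes K)W(1\otimes K^*)\in N\bar\otimes M' .$$

## 3. A compactness lemma

For an ordinary locally compact group, $BA\subset\mathbb K(H)$, because functions in $C_c(G)$ give Hilbert–Schmidt products. In that case this section can be skipped. For quantum groups the inclusion can fail [BSV], and a third factor is needed.

**Lemma 1.** *Put $X=(1\otimes K^*)\Sigma W^*\Sigma$. Then $W(K\otimes1)=\mu\,X\Sigma X$ for a scalar $\mu$.*

*Proof.* Put $Q=\Sigma(1\otimes K)W=(K\otimes1)\Sigma W$. We first show that $Q^3$ is a scalar.

Write $\tilde z=KzK^*=K^*zK$. By (F2), this involution maps $N$ onto $N'$ and $M$ onto $M'$. Let $f\in N$, $x\in M$ and $I=\hat J\otimes J$. Then (F1) and (F2) give
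$$
\begin{aligned}
W(1\otimes\tilde f)W^*&=I\,\Delta(\hat Jf\hat J)\,I=(1\otimes K^*)\Sigma\Delta(f)\Sigma(1\otimes K),\\
W^*(\tilde x\otimes1)W&=I\,\Sigma\hat\Delta(JxJ)\Sigma\,I=(K\otimes1)\hat\Delta(x)(K^*\otimes1).
\end{aligned}\tag{1}
$$
Conjugation $Z\mapsto QZQ^*$ therefore acts by
$$
\begin{aligned}
1\otimes\tilde f\ &\mapsto\ \Delta(f)\ \mapsto\ \tilde f\otimes1\ \mapsto\ 1\otimes\tilde f,\\
x\otimes1\ &\mapsto\ W^*(\tilde x\otimes1)W\ \mapsto\ 1\otimes\tilde x\ \mapsto\ x\otimes1 .
\end{aligned}
$$
In each row the first arrow is (1), and the second is cancellation of $W$ against $W^*$. The third holds because $W$ commutes with $N'\otimes1$ and $1\otimes M'$.

Thus $Q^3$ commutes with $1\otimes N'$ and $1\otimes M'$. Since $N\cap M=\mathbb C1$, we get $Q^3=v\otimes1$ for some $v$. It also commutes with $N'\otimes1$ and $M\otimes1$, so
$$v\in N\cap M'=\hat J(N\cap M)\hat J=\mathbb C1 .$$
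Hence $Q=\mu Q^*Q^*$ for a scalar $\mu$. Substituting $Q^*=W^*(1\otimes K^*)\Sigma$ gives
$$W=(1\otimes K^*)\Sigma Q=\mu\,(X\Sigma)(X\Sigma)(1\otimes K^*)\Sigma=\mu\,X\Sigma X(K^*\otimes1).\qquad\square$$

**Lemma 2.** *If $b,d\in B$ and $f\in A$, then $b\,f\,\hat Jd\hat J$ is compact.*

*Proof.* Let $E$ be the norm closed span of the operators $\iota_\xi b$, with $\xi\in H$ and $b\in B$. The operator $\iota_\eta^*\Sigma\iota_\xi:\zeta\mapsto\langle\zeta,\eta\rangle\xi$ has rank at most one, so $E^*\Sigma E\subset\mathbb K(H)$.

Since $(b\otimes k)\iota_\xi=\iota_{k\xi}b$, the space $E$ is also the closed span of the sets $(B\otimes\mathbb K(H))\iota_\xi$. By (F1), $X$ is a multiplier of $B\otimes\mathbb K(H)$. Hence $XE\subset E$ and $X^*E\subset E$. By Lemma 1,
$$b\,W[\xi,\eta]\,Kd=(\iota_\eta b^*)^*\,W(K\otimes1)\,\iota_\xi d=\mu\,(X^*\iota_\eta b^*)^*\,\Sigma\,(X\iota_\xi d)\in E^*\Sigma E .$$
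So $BAKB\subset\mathbb K(H)$. Finally, $\hat Jd\hat J=K(JdJ)K^*$ and $JdJ\in B$. $\square$

## 4. Proof of (a)

The next lemma constructs the analogue of the multiplier $\lambda_s\mapsto f(s)\lambda_s$ of a positive definite function $f$.

**Lemma 3.** *Let $U$ be a unitary representation, $\eta$ a unit vector, and $f=U[\eta]$. Then*
$$\Theta(x)=\iota_\eta^*\,U(x\otimes1)U^*\iota_\eta$$
*defines a normal unital c.p. map $M\to M$. It preserves $\hat\varphi$ and is implemented by $f$.*

*Proof.* The map is clearly normal, unital and c.p. By (F1), the representation identity reads $U_{23}W_{12}U_{23}^*=W_{12}U_{13}$. Slicing the third leg of this identity, and of the same identity for $U=W$, gives
$$(\mathrm{id}\otimes\Theta)(W)=W(f\otimes1),\qquad(\mathrm{id}\otimes L_\omega)(W)=W(a_\omega\otimes1)\quad(\omega\in M_*).\tag{2}$$
The slices of $W$ are weak\* dense in $M$. So $\Theta(M)\subset M$, and a normal c.p. map on $M$ is determined by its action on the second leg of $W$.

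Let $\omega$ be a normal state on $M$. By (2), $a_{\omega\circ\Theta}=a_\omega f$, and both $L_\omega\circ\Theta$ and $L_{\omega\circ\Theta}$ send $W$ to $W(a_\omega f\otimes1)$. These two maps are therefore equal. By (F3),
$$\hat\varphi\circ\Theta=\hat\varphi\circ L_\omega\circ\Theta=\hat\varphi\circ L_{\omega\circ\Theta}=\hat\varphi .$$
In particular $\Theta(\mathfrak n_{\hat\varphi})\subset\mathfrak n_{\hat\varphi}$. For $x\in\mathfrak n_{\hat\varphi}$, (F3) also gives
$$a_\omega\hat\Lambda(\Theta(x))=\hat\Lambda(L_{\omega\circ\Theta}(x))=a_\omega f\hat\Lambda(x).$$
The $a_\omega$ span a weak\* dense subspace of $N$, so $\hat\Lambda(\Theta(x))=f\hat\Lambda(x)$. $\square$

**The cut-off.** For $\varepsilon>0$ put $g(z)=\sqrt{\varepsilon/\pi}\,e^{-\varepsilon(z^2+1/4)}$. On $\mathbb R$, both $g(t)$ and $g(t-i/2)$ have integral $e^{-\varepsilon/4}$ and $L^1$-norm at most $1$. For a positive contraction $u\in B$, put
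$$b=\int_{\mathbb R} g(t)\,\sigma_t(u)\,dt,\qquad d=\int_{\mathbb R}\overline{g(t-i/2)}\,\sigma_t(u)\,dt .$$
These are contractions in $B$. The element $b$ is positive and entire, and $\sigma_{i/2}(b)^*=d$. By (F4),
$$\hat\varphi(bx^*xb)=\|\hat Jd\hat J\hat\Lambda(x)\|^2\le\hat\varphi(x^*x),\qquad x\in\mathfrak n_{\hat\varphi}.$$
So $x\mapsto bxb$ is a normal c.p. contraction that does not increase $\hat\varphi$. It is implemented by the contraction $C=b\,\hat Jd\hat J$.

As $u$ runs through an approximate unit of $B$, we have $\sigma_t(u)\to1$ strongly, uniformly for $t$ in compact sets. Hence $b$ and $d$ tend strongly to $e^{-\varepsilon/4}1$. Letting $\varepsilon\to0$ shows that $1$ is a strong limit of such operators $C$.

**The approximating maps.** Let $U$ be mixing with $1\preceq U$. Then $1$ is a weak limit of contractions $f=U[\eta]\in A$ with $\|\eta\|=1$. The convergence is strong, since
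$$\|f\zeta-\zeta\|^2\le2\|\zeta\|^2-2\operatorname{Re}\langle f\zeta,\zeta\rangle .$$
With $\Theta$ as in Lemma 3, define
$$\Phi(x)=b\,\Theta(bxb)\,b.\tag{3}$$
This is a composition of three normal c.p. contractions, none of which increases $\hat\varphi$. It is implemented by the contraction
$$T=CfC=\hat Jd\hat J\,\big(b\,f\,\hat Jd\hat J\big)\,b,\tag{4}$$
which is compact by Lemma 2. As $C\to1$ and $f\to1$ strongly, $T\to1$ strongly. This proves (a). $\blacksquare$

## 5. Proof of (b)

Fix an fns weight $\psi$ on $M$. Let $\Phi$ be a normal c.p. map with $\psi\circ\Phi\le\psi$, implemented by a compact operator $T$ on $H$.

**The representation.** Let $\mathcal H$ be the Stinespring space of $\Phi$, that is, the separated completion of the algebraic tensor product $M\odot H$ for
$$\langle a\otimes\xi,\,c\otimes\eta\rangle=\langle\Phi(c^*a)\xi,\eta\rangle .$$
It carries the usual commuting normal unital representations of $M$ and $M'$:
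$$\pi(x)(a\otimes\xi)=xa\otimes\xi,\qquad\pi'(y)(a\otimes\xi)=a\otimes y\xi .$$
Put
$$U=(\mathrm{id}\otimes\pi')(\widetilde W)\,(\mathrm{id}\otimes\pi)(W).$$
Both factors are unitary representations of $G$, and their second legs commute. So $U$ is a unitary representation.

**Its coefficients.** Let $a,c\in\mathfrak n_\psi$ and $\xi,\eta\in D_\psi$. For $x\in M$, (F4) gives
$$\Phi(c^*xa)\xi=r_\xi\Lambda_\psi(\Phi(c^*xa))=r_\xi Tc^*x\Lambda_\psi(a).$$
Hence, for $y\in M'$,
$$\langle\pi'(y)\pi(x)(a\otimes\xi),\,c\otimes\eta\rangle=\langle y\,(r_\xi Tc^*)\,x\,\Lambda_\psi(a),\,\eta\rangle .\tag{5}$$
It follows that
$$U[a\otimes\xi,\,c\otimes\eta]=\big(\widetilde W(1\otimes r_\xi Tc^*)W\big)[\Lambda_\psi(a),\eta].\tag{6}$$
Indeed, replace $\widetilde W$ and $W$ on both sides by arbitrary elements of $N\bar\otimes M'$ and $N\bar\otimes M$. Both sides are then bilinear and separately weak\* continuous, and they agree on elementary tensors by (5).

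**It is mixing.** If $S=\langle\,\cdot\,,\beta\rangle\alpha$ has rank one, then $1\otimes S=\iota_\alpha\iota_\beta^*$. So for all $\gamma,\eta\in H$,
$$\big(\widetilde W(1\otimes S)W\big)[\gamma,\eta]=W[K^*\alpha,K^*\eta]\;W[\gamma,\beta]\in A .$$
By linearity and norm continuity, the left side lies in $A$ for every compact $S$. Thus the coefficient (6) lies in $A$. The vectors $a\otimes\xi=\pi(a)(1\otimes\xi)$ with $a\in\mathfrak n_\psi$ and $\xi\in D_\psi$ are total in $\mathcal H$, so $U$ is mixing.

**Passing to the limit.** Apply this construction to a net $(\Phi_k,T_k)$ witnessing the HAP. We obtain mixing representations $U_k$ on spaces $\mathcal H_k$.

Fix $a\in\mathfrak n_\psi$ and $\xi\in D_\psi$ such that $\zeta=a\xi=r_\xi\Lambda_\psi(a)$ is a unit vector. Such vectors are dense in the unit sphere of $H$. Put $\zeta_k=a\otimes\xi\in\mathcal H_k$. By (5), $\|\zeta_k\|\to1$. The net $T_k$ is bounded and tends strongly to $1$, so (6) gives the weak\* limit
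$$U_k[\zeta_k]\ \longrightarrow\ \big(\widetilde W(1\otimes r_\xi a^*)W\big)[\Lambda_\psi(a),\xi]=V_{\mathrm c}[\zeta].\tag{7}$$
The last equality holds because $r_\xi a^*=a^*r_\xi$, while $1\otimes a^*$ commutes with $\widetilde W$ and $1\otimes r_\xi$ commutes with $W$.

Let $V=\bigoplus_kU_k$, a mixing representation. By (7) and density, the weak\* closure of $\{V[\eta]:\|\eta\|=1\}$ contains $V_{\mathrm c}[\zeta]$ for every unit vector $\zeta\in H$. If $G$ is strongly inner amenable, this closure therefore contains $1$. So $1\preceq V$, which proves (b). $\blacksquare$

**Remark (unbounded nets).** The net version of the definition in [OT2] does not require $\sup_k\|T_k\|<\infty$. We used this bound only for (7), which also holds without it.

Fix unit vectors $\alpha,\beta\in H$ and an orthonormal basis $(e_n)$ of $H$. Put $x_n=(\omega_{\alpha,e_n}\otimes\mathrm{id})(W)\in M$ and $y_n=(\omega_{\beta,e_n}\otimes\mathrm{id})(\widetilde W^*)\in M'$. Then $\sum x_n^*x_n=\sum y_n^*y_n=1$, and
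$$\langle U_k[\zeta_k]\alpha,\beta\rangle=\sum_n\langle\pi_k(x_n)\zeta_k,\pi_k'(y_n)\zeta_k\rangle,\qquad\langle V_{\mathrm c}[\zeta]\alpha,\beta\rangle=\sum_n\langle x_n\zeta,y_n\zeta\rangle .$$
By (5), the first sum converges termwise to the second. Outside a finite set $F$, its tail is at most $\|\zeta_k\|\langle\pi_k(h_F)\zeta_k,\zeta_k\rangle^{1/2}$ in modulus, where $h_F=\sum_{n\notin F}x_n^*x_n$. By (5) again, this bound tends to $\langle h_F\zeta,\zeta\rangle^{1/2}$, which is arbitrarily small for large $F$. Since $\|U_k[\zeta_k]\|\le\|\zeta_k\|^2\to1$, we obtain (7).
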